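# A short proof of Sullivant's conjecture for colored Gaussian DAG models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boege, Kubjas, Misra and Solus proved that the vanishing ideal of a colored Gaussian DAG model is the saturation of its local colored conditional independence ideal at the principal minors of the parent sets. This is a strong form of a conjecture of Sullivant. We derive it from Cramer's rule, Schur's determinant formula, and the fact that a symmetric triangular matrix is diagonal. We also prove the companion statements for undirected and ancestral graphs. The ancestral statement needs a maximality hypothesis, which we show is necessary and sufficient. Finally, we obtain the smoothness and structural identifiability theorems of the same paper, and extend the latter to all properly edge-colored DAGs.

## 1. Introduction

### 1.1 The theorem

Let $G=(V,E)$ be a directed acyclic graph (DAG) on $V=\{1,\dots,p\}$. We write $ij$ for an edge $i\to j$, and number the vertices so that $i<j$ for every edge $ij$. The set of parents of $j$ is $\mathrm{pa}(j)$.

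A *coloring* $c$ partitions $V$, and separately $E$, into color classes. A *parameter vector* $\theta$ has one coordinate for each class. It determines a diagonal matrix $\Omega=\mathrm{diag}(\omega_j)$ and a matrix $\Lambda=(\lambda_{ij})$ supported on $E$, both constant on color classes. Put
$$\phi(\theta)=(\mathbf 1-\Lambda)^{-T}\,\Omega\,(\mathbf 1-\Lambda)^{-1}.$$
This is a polynomial map, because $(\mathbf 1-\Lambda)^{-1}=\mathbf 1+\Lambda+\dots+\Lambda^{p-1}$.

Let $\Theta$ be the open set of real parameter vectors with all $\omega_j>0$. The *model* is $\mathcal M(G,c)=\phi(\Theta)$, a set of positive definite matrices. Let $\mathbb R[\Sigma]$ be the polynomial ring in the entries of a symmetric matrix $\Sigma=(\sigma_{ij})$. The *vanishing ideal* $P_{G,c}\subseteq\mathbb R[\Sigma]$ consists of the polynomials that vanish on the model.

Write $\Sigma_K$ for the principal submatrix on $K$, with $|\Sigma_\emptyset|=1$. Write $\Sigma_{ij|K}$ for the submatrix with rows $(i,K)$ and columns $(j,K)$, where $K$ is listed in the same order both times. Set
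$$d_j=|\Sigma_{\mathrm{pa}(j)}|,\qquad m_{ij}=|\Sigma_{ij|\mathrm{pa}(j)\setminus i}|\quad(i\le j).$$
The *local colored conditional independence ideal* $I_{G,c}$ of [1] is generated by
$$
\begin{aligned}
&m_{ij} &&\text{for } i<j,\ ij\notin E,\\
&d_j\,m_{ii}-d_i\,m_{jj} &&\text{for vertices } i,j \text{ of the same color},\\
&d_l\,m_{ij}-d_j\,m_{kl} &&\text{for edges } ij,kl \text{ of the same color}.
\end{aligned}
$$
Let $S_G$ be the multiplicative set generated by $d_1,\dots,d_p$, and let $S_V$ be the one generated by all principal minors. The saturation of an ideal $I$ at a multiplicative set $S$ is
$$I:S=\{f: sf\in I\text{ for some }s\in S\}.$$

**Theorem 1** ([1, Theorems 4.11 and 4.7(1)]). *For every colored DAG,*
$$P_{G,c}=I_{G,c}:S_G .$$
*More generally, $P_{G,c}=J:S$ for every ideal $J$ with $I_{G,c}\subseteq J\subseteq P_{G,c}$ and every multiplicative set $S$ with $S_G\subseteq S\subseteq S_V$.*

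Sullivant's conjecture [12, Conjecture 3.3] is the case where all color classes are singletons, $S=S_V$, and $J$ is generated by the minors expressing all d-separations of $G$. For this $J$, the inclusion $J\subseteq P_{G,c}$ is the classical fact that d-separation implies conditional independence [6].

### 1.2 Previous proofs

Two arguments are known. See [11] for a recent survey of the area.

**Elimination.** Roozbehani and Polyanskiy [10] treated the uncolored case and remarked that the parental minors suffice. They eliminate the non-edge variables recursively in lexicographic order, prove that the localized ideal is prime, and compare dimensions. Boege, Kubjas, Misra and Solus [1, Appendix D] repair details of this argument. They then add the colors by a second argument in the coordinate ring of the uncolored model. This is the only previous proof I know of Theorem 1 at full strength.

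**The complete DAG.** A shorter argument [1, Lemma 4.8 and Appendix C] embeds $G$ in a complete DAG, whose parametrization is birational, and pulls back linear equations along the inverse map. Boege and Solus [2] developed this into a general implicitization theorem. It suffices for Sullivant's original conjecture.

However, that inverse map regresses $j$ on all of $1,\dots,j-1$, so it produces different generators and different denominators. For the uncolored edgeless graph on three vertices it produces $\langle\sigma_{12},\sigma_{13}\sigma_{22},\sigma_{23}\sigma_{11}\rangle$. For this graph $I_{G,c}=\langle\sigma_{12},\sigma_{13},\sigma_{23}\rangle$ and $S_G=\{1\}$. So this argument does not by itself give Theorem 1.

### 1.3 What is new

The main contribution is the self-contained proof of Theorem 1 in Section 2. It uses no induction, elimination, primality, dimension theory or trek rule, and it needs no separate step for the colors. It consists of one lemma and a substitution. The inversion formula that the complete-DAG argument takes as its input is the special case of this lemma for the uncolored complete graph.

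The link between recursive regression and triangular factorization is classical [13]. Substituting parameter formulas into a polynomial identity is also the idea of [1, Lemma 4.8]. The new step is to carry out the factorization for $G$ itself, over the localized quotient by $I_{G,c}$. This gives the equality of ideals directly.

The remaining sections are not needed for Theorem 1. They cover the other principal theorems of [1].

- Section 3 treats the undirected and ancestral parts of [1, Theorem 4.7]. The ancestral part is false as stated there. We determine exactly when it holds, and give a version valid for all directed ancestral graphs.
- Section 4 proves smoothness and both structural identifiability theorems. The argument also settles identifiability for all properly edge-colored DAGs, which [1] leaves open. I know of no earlier proof of this extension.

## 2. Proof of Theorem 1

Let $R$ be any commutative $\mathbb R$-algebra. Let $\Sigma$ be a symmetric matrix over $R$ for which every $d_j$ is a unit. There is a unique matrix $\hat\Lambda$ supported on $E$ such that $B=\mathbf 1-\hat\Lambda$ satisfies
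$$(\Sigma B)_{ij}=0\qquad\text{for all } ij\in E. \tag{1}$$
Indeed, for fixed $j$ this is the invertible linear system $\Sigma_{\mathrm{pa}(j)}\hat\Lambda_{\mathrm{pa}(j),j}=\Sigma_{\mathrm{pa}(j),j}$.

Recall Schur's formula, valid whenever $\Sigma_K$ is invertible:
$$|\Sigma_{ij|K}|=|\Sigma_K|\,\bigl(\sigma_{ij}-\Sigma_{i,K}\Sigma_K^{-1}\Sigma_{K,j}\bigr).$$
Cramer's rule gives the first case below, and Schur's formula with $K=\mathrm{pa}(j)$ gives the second:
$$
\frac{m_{ij}}{d_j}=
\begin{cases}
\hat\Lambda_{ij} & \text{if } ij\in E,\\[2pt]
(\Sigma B)_{ij} & \text{if } i\le j \text{ and } ij\notin E .
\end{cases}\tag{2}
$$

**Lemma 2.** *The generators of $I_{G,c}$ vanish at $\Sigma$ if and only if $\Sigma=\phi(\theta)$ for a parameter vector $\theta$ with entries in $R$. In that case $\omega_j=m_{jj}/d_j$ for $j\in V$ and $\lambda_{ij}=m_{ij}/d_j$ for $ij\in E$.*

*Proof.* By (1) and (2), the generators vanish exactly when the following holds:

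> $(*)$ The matrix $\Sigma B$ is lower triangular, and both its diagonal and $\hat\Lambda$ are constant on color classes.

Assume $(*)$. The matrix $B^T$ is lower triangular with ones on the diagonal. Hence $\Omega:=B^T(\Sigma B)$ is lower triangular, with the same diagonal as $\Sigma B$. But $\Omega$ is also symmetric, so it is diagonal. Thus $\Sigma=B^{-T}\Omega B^{-1}$ has the form $\phi(\theta)$.

Conversely, let $\Sigma=\phi(\theta)$. Then $\Sigma(\mathbf 1-\Lambda)=(\mathbf 1-\Lambda)^{-T}\Omega$ is lower triangular with diagonal entries $\omega_j$. So $\Lambda=\hat\Lambda$ by uniqueness in (1), and $(*)$ holds. The formulas for the parameters follow from (2). ∎

*Proof of Theorem 1.* Lemma 2 with $R=\mathbb R$ shows that $I_{G,c}\subseteq P_{G,c}$. Principal minors are positive on the model, so
$$I_{G,c}:S_G\ \subseteq\ J:S\ \subseteq\ P_{G,c}.$$

Now let $f\in P_{G,c}$. The polynomial $f\circ\phi$ vanishes on the nonempty open set $\Theta$, so it is the zero polynomial. Take
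$$R=S_G^{-1}\bigl(\mathbb R[\Sigma]/I_{G,c}\bigr),$$
and let $\bar\Sigma$ be the image in $R$ of the matrix of variables. At $\bar\Sigma$ the $d_j$ are units and the generators vanish. By Lemma 2, $\bar\Sigma=\phi(\theta)$ for some $\theta$ over $R$. Therefore
$$f(\bar\Sigma)=(f\circ\phi)(\theta)=0\quad\text{in }R.$$
By the definition of localization, $sf\in I_{G,c}$ for some $s\in S_G$. ∎

## 3. Undirected and ancestral graphs

The same two steps prove any equality of the form $P=I:S$ below. First we check that the generators of $I$ vanish on the model, which gives $I:S\subseteq P$. Then we write $\bar\Sigma$ in parametric form over $S^{-1}(\mathbb R[\Sigma]/I)$ and substitute, which gives $P\subseteq I:S$.

### 3.1 Colored undirected graphs

This case is already simple in [1], and we include it for completeness.

A colored undirected graph $(U,c)$ defines a linear space $L$ of symmetric matrices $X$. Its defining linear forms are $X_{ij}$ for non-edges, $X_{ii}-X_{jj}$ for vertices of the same color, and $X_{ij}-X_{kl}$ for edges of the same color. Let $P_{U,c}$ be the vanishing ideal of $\{X^{-1}:X\in L\text{ positive definite}\}$.

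Let $I_{U,c}$ be generated by the defining forms evaluated at $\mathrm{adj}\,\Sigma$. Up to sign these are the generators in [1], since $(\mathrm{adj}\,\Sigma)_{ii}=|\Sigma_{V\setminus i}|$ and $(\mathrm{adj}\,\Sigma)_{ij}=-|\Sigma_{ij|V\setminus\{i,j\}}|$ for $i\neq j$.

**Proposition 3** ([1, Theorem 4.7(2)]). *$P_{U,c}=I_{U,c}:\{|\Sigma|^k:k\ge0\}$.*

*Proof.* The generators vanish on the model because $\mathrm{adj}\,\Sigma=|\Sigma|\,\Sigma^{-1}$.

Let $f\in P_{U,c}$ have degree $n$. Then $F(X)=|X|^nf(X^{-1})$ is a polynomial that vanishes on a nonempty open subset of $L$. So $F$ lies in the ideal generated by the defining forms. Over $(\mathbb R[\Sigma]/I_{U,c})[1/|\Sigma|]$, these forms vanish at $\bar\Sigma^{-1}$. Hence $f(\bar\Sigma)=|\bar\Sigma|^nF(\bar\Sigma^{-1})=0$ in that ring. ∎

### 3.2 Directed ancestral graphs

A *directed ancestral graph* $A$ is a DAG $G$ together with bidirected edges, none of which joins a vertex to one of its ancestors. Call a symmetric matrix *admissible* if its off-diagonal entries vanish outside the bidirected edges.

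The model consists of the matrices $(\mathbf 1-\Lambda)^{-T}\Omega(\mathbf 1-\Lambda)^{-1}$, where $\Lambda$ is supported on $E$ and $\Omega$ is admissible and positive definite. Let $P_A$ be its vanishing ideal.

Let $\mathrm{an}(j)$ be the set of ancestors of $j$, excluding $j$. Put
$$T_{ij}=\{i,j\}\cup\mathrm{an}(i)\cup\mathrm{an}(j),\qquad K_{ij}=T_{ij}\setminus\{i,j\}.$$
With $B$ defined by (1) for the DAG $G$, put $W=B^T\Sigma B$. Define two ideals of $\mathbb R[\Sigma]$:
$$
\begin{aligned}
I_A&=\bigl\langle\, |\Sigma_{ij|K_{ij}}| \ :\ i\neq j\text{ nonadjacent}\,\bigr\rangle,\\
I'_A&=\bigl\langle\, d_id_jW_{ij}\ :\ i\ne j\text{ not joined by a bidirected edge}\,\bigr\rangle .
\end{aligned}
$$
The generators of $I'_A$ are polynomials by (2).

The ideal $I_A$ combines the three families of generators listed in [1], with the sources numbered first. The list printed there does not exclude pairs joined by a bidirected edge. They must be excluded, as the graph $1\leftrightarrow2$ shows.

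The constraints in $I'_A$ appear in [4, 8]. For ancestral graphs, van Ommen and Drton [7] showed that the spurious components of such constraints lie where a principal minor vanishes.

Call $A$ *maximal* if no two nonadjacent vertices $i,j$ are joined by a path of bidirected edges inside $T_{ij}$. This is the inducing-path form of the notion of Richardson and Spirtes [9]. We use only the definition just given.

**Theorem 4.** *Let $A$ be a directed ancestral graph.*

*(a) $P_A=I'_A:S_G$.*

*(b) $P_A=I_A:S_V$ if and only if $A$ is maximal.*

The equality in (b) is asserted for all $A$ in [1, Theorem 4.7(3)]. A counterexample is the graph with edges $1\to4$, $2\to3$ and $3\leftrightarrow1\leftrightarrow2\leftrightarrow4$.

*Proof of (a).* On the model, $\Sigma(\mathbf 1-\Lambda)=(\mathbf 1-\Lambda)^{-T}\Omega$. Row $i$ of $(\mathbf 1-\Lambda)^{-T}$ is supported on $\{i\}\cup\mathrm{an}(i)$. If $i\in\mathrm{an}(j)$, then column $j$ of $\Omega$ vanishes on that set, so the $(i,j)$ entry of the product is zero. By uniqueness in (1), $B=\mathbf 1-\Lambda$. Thus on the model we have $W=\Omega$ and
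$$(\Sigma B)_{ij}=0\qquad\text{for all } i\in\mathrm{an}(j).\tag{3}$$
In particular, $I'_A\subseteq P_A$.

Over $S_G^{-1}(\mathbb R[\Sigma]/I'_A)$ the matrix $W$ is admissible, so $\bar\Sigma=B^{-T}WB^{-1}$ is in parametric form. Substitution finishes the proof, as in Theorem 1.

*Proof of (b).* Suppose $A$ is not maximal, with a path joining $i$ and $j$ inside $T=T_{ij}$ as in the definition. Let $N$ be the adjacency matrix of the bidirected edges. For small $\varepsilon>0$, the matrix $\Sigma=\mathbf 1-\varepsilon N$ lies in the model, and
$$-\frac{|\Sigma_{ij|K_{ij}}|}{|\Sigma_T|}=\bigl((\Sigma_T)^{-1}\bigr)_{ij}=\sum_{n\ge0}\varepsilon^n\bigl((N_T)^n\bigr)_{ij}>0 .$$
So $I_A\not\subseteq P_A$, and the equality fails.

Now suppose $A$ is maximal. We make two observations about a symmetric matrix $\Sigma$, over any commutative $\mathbb R$-algebra, whose principal minors are units.

*Observation 1.* Fix $j$ and put $Q=\mathrm{an}(j)$. By Cramer's rule, the solution of $\Sigma_Qx=\Sigma_{Q,j}$ has entries $x_i=|\Sigma_{ij|K_{ij}}|/|\Sigma_Q|$. So the generators of $I_A$ with $i\in Q$ all vanish if and only if $x$ is supported on $\mathrm{pa}(j)$. By uniqueness in (1), this means $x=\hat\Lambda_{Q,j}$, which is condition (3) for this $j$. Moreover, (3) implies $W_{ij}=0$ for $i\in Q$, because column $i$ of $B$ is supported in $Q$.

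*Observation 2.* Let $i,j$ be nonadjacent, with neither an ancestor of the other. Write $T=T_{ij}$ and $K=K_{ij}$. Assume that $W_{kl}=0$ for every other pair of distinct vertices of $T$ not joined by a bidirected edge. Then
$$|\Sigma_{ij|K}|=|\Sigma_K|\,W_{ij}.\tag{4}$$

To see this, note that each of $K$, $K\cup i$ and $K\cup j$ contains the parents of its members. Hence
$$W_K=(B_K)^T\,\Sigma_K\,B_K,\qquad W_{ij|K}=(B_{K\cup i})^T\,\Sigma_{ij|K}\,B_{K\cup j},$$
with $i$ and $j$ listed first. All principal minors of $B$ equal $1$, so $|W_K|=|\Sigma_K|$ and $|W_{ij|K}|=|\Sigma_{ij|K}|$.

By maximality, $T$ splits into a part containing $i$ and a part containing $j$, with no bidirected edge between them. For this splitting $W_K$ is block diagonal, $W_{i,K}$ is supported in the first block, and $W_{K,j}$ is supported in the second. Thus $W_{i,K}W_K^{-1}W_{K,j}=0$, and Schur's formula for $W$ gives (4).

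*Conclusion.* On the model, (3) holds and $W$ is admissible. The two observations then show that every generator of $I_A$ vanishes there.

Over $S_V^{-1}(\mathbb R[\Sigma]/I_A)$, we show by induction on $|T_{ij}|$ that $W_{ij}=0$ whenever $i\ne j$ are not joined by a bidirected edge. If one is an ancestor of the other, use Observation 1. Otherwise neither $i$ nor $j$ is an ancestor of any vertex of $T_{ij}$. So every other pair $k,l$ in $T_{ij}$ has $T_{kl}\subsetneq T_{ij}$. By induction (4) applies, and it gives $W_{ij}=0$. Hence $W$ is admissible, and we substitute as in (a). ∎

## 4. Smoothness and structural identifiability

We return to colored DAGs.

**Corollary 5.** *The model $\mathcal M(G,c)$ is the set of positive definite zeros of $I_{G,c}$. It is a smooth submanifold of the positive definite cone, and $\phi:\Theta\to\mathcal M(G,c)$ is a diffeomorphism.*

*Proof.* The first claim is Lemma 2 with $R=\mathbb R$, since $m_{jj}/d_j>0$ for positive definite $\Sigma$.

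Evaluate the parameter formulas of Lemma 2 at one representative of each color class. This defines a smooth map $\psi$ on the whole positive definite cone, with $\psi\circ\phi=\mathrm{id}$. So $\phi$ is an immersion and a homeomorphism onto its image, that is, a smooth embedding. ∎

The first claim shows that the local colored Markov property of [1, Section 3.2] implies membership in the model. The second is [1, Theorem 4.1], proved there by a block decomposition of the Jacobian and compound matrices.

To distinguish models, we compare their tangent spaces at a single diagonal matrix. For earlier uses of tangent spaces and Jacobians to compare graphical models, see [3, 5]. The *skeleton* of a DAG is its underlying undirected graph.

**Theorem 6.** *Let $(G,c)$ and $(H,c')$ be colored DAGs on $V$ with the same model. They need not share a topological order.*

*(a) They have the same skeleton, and their edge colors partition it in the same way.*

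*(b) Suppose $c$ gives all vertices different colors. Then so does $c'$, and every edge in a color class of size at least two has the same direction in $G$ and $H$.*

*Proof.* Choose a diagonal matrix $D=\mathrm{diag}(\omega_i)$ in the model. By Lemma 2, its parameters for either graph are $\Omega=D$ and $\Lambda=0$. By Corollary 5, the tangent space to the model at $D$ is the image of the differential of $\phi$, which is
$$(\dot\Omega,\dot\Lambda)\longmapsto\dot\Omega+\dot\Lambda^TD+D\dot\Lambda .$$
Discard the diagonal entries and index the others by unordered pairs, with standard basis vectors $\mathbf e_{\{i,j\}}$. The resulting space is spanned by the vectors
$$v_\gamma=\sum_{ij\in\gamma}\omega_i\,\mathbf e_{\{i,j\}},$$
one for each edge color class $\gamma$.

These vectors have disjoint supports. Up to scalars, they are therefore exactly the nonzero vectors of minimal support in their span. So the model determines each $v_\gamma$ up to a scalar. Their supports give (a).

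For (b), take the $\omega_i$ to be distinct primes. Since $D\in\mathcal M(H,c')$, the coloring $c'$ also gives all vertices different colors. Let $e\ne f$ be skeleton edges of the same color. Let their tails be $a,b$ in $G$ and $a',b'$ in $H$. Comparing the $e$ and $f$ coordinates of $v_\gamma$ gives
$$\omega_a/\omega_b=\omega_{a'}/\omega_{b'} .$$
If $a\ne b$, unique factorization gives $a=a'$. If $a=b$, then $a'=b'$, so both $a$ and $a'$ are the unique common endpoint of $e$ and $f$. In either case $e$ has the same tail in both graphs. ∎

Following [1], call a colored DAG *properly edge-colored* if its vertices have different colors and every edge color class has at least two elements.

**Corollary 7.** *A properly edge-colored DAG is determined by its model among all colored DAGs, up to renaming the colors.*

This contains both identifiability theorems of [1, Section 5.2]. The first concerns a single edge color on at least two edges. The second concerns BPEC-DAGs, which are the properly edge-colored DAGs in which edges of the same color have the same head.
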